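# Fierz-complete four-quark flows in QCD: A proof of chiral dominance at small and of diquark dominance at large chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which condensate forms in hot and dense quark matter is often inferred from the size of gluon-induced four-quark couplings in a numerical renormalization group flow. In this work, we replace this basis-dependent criterion by susceptibilities and analyze the Fierz-complete pointlike flow analytically. At zero and imaginary chemical potential, the flow obeys an inequality of the Weingarten type: the chiral susceptibility bounds all diquark and all flavor non-singlet meson susceptibilities. This holds for any temperature, any running gauge coupling and any numbers of colors and flavors. For three colors and two flavors, it survives a 't Hooft interaction of any strength. In the $U_{\rm A}(1)$-symmetric two-flavor theory, we then identify the instability completely in two regimes. Near the vacuum, only the chiral susceptibility diverges. At large chemical potential and weak coupling, only the susceptibility of the two-flavor color superconductor diverges, and we obtain the asymptotic phase boundary. Explicit $U_{\rm A}(1)$ breaking is therefore not needed for the pairing instability.

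## I. Introduction

Models of the Nambu–Jona-Lasinio type remain a main source of information on dense strong-interaction matter. Their four-quark couplings are parameters. In Quantum Chromodynamics (QCD), these couplings are generated by gluon exchange and can be followed with the functional renormalization group (RG) [1–3].

Building on two model studies [4,5], Braun, Leonhardt and Pospiech [6] integrated the flow of a Fierz-complete set of pointlike couplings for three colors and two flavors at finite temperature $T$ and quark chemical potential $\mu$. The scalar-pseudoscalar coupling was the largest one at small $\mu$. At large $\mu$, it was overtaken by the coupling of the two-flavor color superconductor (2SC). This hierarchy now enters error estimates for functional studies of the phase diagram [7]. More elaborate truncations confirm the scalar-pseudoscalar dominance in the vacuum [3,8–10], and the Fierz-complete study of Ref. [10] follows it up to the critical end point.

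All these results are numerical and refer to specific regulators and gauge couplings. Moreover, the size of a coupling depends on the basis, and all couplings diverge together. The step from the largest coupling to a condensate is an assumption, as Ref. [6] stresses.

In the present work, we derive the dominance pattern for the truncation of Ref. [6] and phrase it in terms of susceptibilities, which are Fierz invariant. To our knowledge, no such proof has been given before.

Several ideas are borrowed. Susceptibility exponents along diverging flows are standard in condensed-matter theory [11]. Our inequality is modeled on the QCD inequalities [12], whose positivity assumption also holds at imaginary $\mu$ [13]. Those inequalities concern the full path integral and say nothing about a truncated flow. We obtain ours from invariant cones, as Hamilton did for the Ricci flow [14]. That the 2SC channel wins among decoupled Cooper channels is known from Ref. [15]. Here we start from vanishing couplings in the ultraviolet and retain the particle-hole diagrams, which are not suppressed near the phase boundary.

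In Sec. II, we give the flow equations in closed form and define the susceptibilities. Sec. III contains the results and their proofs. Our conclusions, including what remains open, are given in Sec. IV.

## II. General aspects of the formalism

### A. Quark-gluon vertex and four-quark couplings

We consider massless quarks with $N\ge2$ colors and $N_f\ge2$ flavors. As in Ref. [6], we use Feynman gauge, set all external momenta to zero and neglect the quark anomalous dimension. A dot denotes $\partial_s=-k\partial_k$, where $k$ is the RG scale. The regularized Weyl propagators at $P=(\omega,\vec p\,)$ are

$$G_{R,L}=f_k\,(\alpha\pm\beta\,\vec\sigma\cdot\hat p),\qquad \alpha=\frac{\zeta}{\Delta},\quad \beta=\frac{|\vec p\,|}{\Delta},\quad \zeta=i\omega+\mu,\quad \Delta=\vec p^{\,2}-\zeta^2 .\tag{1}$$

The factor $f_k^2$ and the gluon propagator $D_k$ are non-negative, rotation invariant, even in $\omega$ and non-decreasing in $s$. The gauge coupling $g(k)$ is any continuous function.

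The $U_{\rm A}(1)$-symmetric interaction is $\frac12\int_x\sum_{a,b\in\{L,R\}}V^{ab}$, where a term $X\otimes Y$ in $V^{ab}$ stands for $(\psi_a^\dagger X\psi_a)(\psi_b^\dagger Y\psi_b)$. We write

$$V^{LR}=V^{RL}=\sum_{c=1,8}C_c\,(m^c_\parallel+m^c_\perp\Sigma),\qquad V^{LL}=V^{RR}=\sum_{c=1,8}C_c\,(n^c_\parallel-n^c_\perp\Sigma),\tag{2}$$

with $\Sigma=\sigma_i\otimes\sigma_i$, $C_1=1$ and $C_8=T^a\otimes T^a$. Representations are named by their dimensions for $N=3$.

An $LR$ pair has four spin-color representations. So does an $LL$ pair, whose flavor symmetry is then fixed by the Pauli principle. The eight dimensionful couplings in Eq. (2) are thus Fierz complete. They vanish at the initial scale $k=\Lambda$. One-gluon exchange corresponds to $m=n=g^2D_k\,e$, with $e^8_\parallel=e^8_\perp=1$ and $e^1=0$.

With $V^{ab}=\sum_IV^{ab}_IX_I\otimes X_I$ and $\int_P=T\sum_\omega\int d^3p/(2\pi)^3$, the flow is the regulator derivative of

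$$\begin{aligned}\delta V^{ab}={}&-\sum_{I,J}V^{ab}_IV^{ab}_J\int_P X_IG_a(P)X_J\otimes\big[X_IG_b(-P)X_J+X_JG_b(P)X_I\big]\\
&-\sum_{I,J}V^{ab}_I\int_P\big[V_J^{aa}\,X_JG_aX_IG_aX_J\otimes X_I+V_J^{bb}\,X_I\otimes X_JG_bX_IG_bX_J\big]\\
&+N_f\sum_{I,a'}V_I^{aa'}V_I^{a'b}\int_P{\rm tr}(X_IG_{a'}X_IG_{a'})\,X_I\otimes X_I .\end{aligned}\tag{3}$$

Either vertex in the first line, and the vertex $J$ in the second, may be replaced by a gluon. Any other replacement gives a one-particle reducible diagram.

After angular averaging, only the following particle-hole ($h$) and particle-particle ($p$) weights remain, where $j=0,1,2$ counts gluon lines:

$$\begin{aligned}A_h^{(j)}&=-\partial_s\!\int_Pf_k^2D_k^j\,\alpha(\omega)^2,& B_h^{(j)}&=\tfrac13\,\partial_s\!\int_Pf_k^2D_k^j\,\beta(\omega)^2,\\
A_p^{(j)}&=\partial_s\!\int_Pf_k^2D_k^j\,\alpha(\omega)\alpha(-\omega),& B_p^{(j)}&=\tfrac13\,\partial_s\!\int_Pf_k^2D_k^j\,\beta(\omega)\beta(-\omega).\end{aligned}\tag{4}$$

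We assume them to be finite and continuous for $k>0$.

The spin algebra follows from $\Sigma^2=3-2\Sigma$, with $\Sigma\to-\Sigma$ in the crossed ladder. For $x=(x_\parallel,x_\perp)$, it produces two bilinear maps:

$$\begin{aligned}\mathcal S(x,y)_\parallel&=A(x_\parallel y_\parallel+3x_\perp y_\perp)+3B(x_\parallel y_\perp+x_\perp y_\parallel),&\mathcal T(x,y)_\parallel&=6Bx_\perp y_\perp,\\
\mathcal S(x,y)_\perp&=A(x_\parallel y_\perp+x_\perp y_\parallel)+B(x_\parallel y_\parallel+7x_\perp y_\perp),&\mathcal T(x,y)_\perp&=2Ax_\perp y_\perp+2B(x_\parallel y_\perp+x_\perp y_\parallel).\end{aligned}\tag{5}$$

Color structures multiply with $C_1$ as the unit and

$$C_8\cdot C_8=\frac{N^2-1}{4N^2}\,C_1+\Big(\frac{N^2-4}{4N}\pm\frac N4\Big)C_8 ,\tag{6}$$

with the upper sign for $h$ and the lower sign for $p$. Below, a subscript $h$ or $p$ selects both the weights and this product. We also need

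$$x^{[1]}=x^1+C_Fx^8,\quad x^{[8]}=x^1-\frac{x^8}{2N},\quad x^{[\bar3]}=x^1-\frac{N+1}{2N}x^8,\quad x^{[6]}=x^1+\frac{N-1}{2N}x^8,$$

where $C_F=(N^2-1)/(2N)$. For $i\in\{\parallel,\perp\}$, the flow equations read

$$\begin{aligned}\dot m^c_i&=\big[(\mathcal S+\mathcal T)_h-(\mathcal S-\mathcal T)_p\big](m,m)^c_i+2\gamma^c_im^c_i+4N_ft_cw_i\,n^c_im^c_i,\\
\dot n^c_i&=\big[(\mathcal S-\mathcal T)_h-(\mathcal S+\mathcal T)_p\big](n,n)^c_i+2\gamma^c_in^c_i+2N_ft_cw_i\big[(n^c_i)^2+(m^c_i)^2\big].\end{aligned}\tag{7}$$

Here $t_1=N$, $t_8=\frac12$, $w_\parallel=3B_h-A_h$, $w_\perp=A_h+B_h$, and

$$\gamma^c_\parallel=(A_h-3B_h)(n_\parallel-3n_\perp)^{[c]},\qquad\gamma^c_\perp=(A_h+B_h)(n_\parallel+n_\perp)^{[c]} .$$

Gluons are included by adding $g^2e$ to $m$ and $n$ inside $\mathcal S$, $\mathcal T$ and $\gamma$. A term with $j$ factors of $e$ then carries the weights with superscript $(j)$.

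In the vacuum, the purely fermionic part of Eq. (7) reduces to the equations of Ref. [2]. The dictionary is $\lambda_\sigma=4m^8$, $\lambda_{\rm VA}=-2n^8$, $\lambda_+=2m^8/N-4m^1$ and $\lambda_-=2n^8/N-4n^1$.

### B. Phase transitions and susceptibilities

A divergence of the couplings at a scale $k_{\rm cr}>0$ signals an instability. To identify it, we couple a source to each local quark bilinear $X$. The source renormalization $Z_X$ and the suitably normalized susceptibility $\chi_X$ obey

$$\dot Z_X=\kappa_XZ_X,\qquad\dot\chi_X=b_XZ_X^2,\qquad\kappa_X=b_Xu_X,\tag{8}$$

with $Z_X=1$ and $\chi_X=0$ at $k=\Lambda$. The bubble $b_X$ and the eigenvalue $u_X$ of the antisymmetrized vertex are listed in Table I. Attraction corresponds to $u_X>0$. Gluons enter $\kappa_X$ in the same way as they enter $\gamma$.

**Table I.** Bilinear channels, with $c=1,8$ for mesons and $c=\bar3,6$ for diquarks.

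| Bilinear | Spin | $b_X$ | $u_X$ |
|---|---|---|---|
| $\psi_R^\dagger\psi_L$ | 0 | $A_h+3B_h$ | $(m_\parallel+3m_\perp)^{[c]}$ |
| $\psi_R^\dagger\psi_L$ | 1 | $A_h-B_h$ | $(m_\parallel-m_\perp)^{[c]}$ |
| $\psi_L^\dagger\psi_L$, flavor adjoint | 0 | $A_h-3B_h$ | $(n_\parallel-3n_\perp)^{[c]}$ |
| $\psi_L^\dagger\psi_L$, flavor adjoint | 1 | $A_h+B_h$ | $(n_\parallel+n_\perp)^{[c]}$ |
| $\psi_L\psi_L$ | 0 | $A_p+3B_p$ | $-(n_\parallel+3n_\perp)^{[c]}$ |
| $\psi_L\psi_L$ | 1 | $A_p-B_p$ | $-(n_\parallel-n_\perp)^{[c]}$ |
| $\psi_L\psi_R$ | 0 | $A_p-3B_p$ | $-(m_\parallel-3m_\perp)^{[c]}$ |
| $\psi_L\psi_R$ | 1 | $A_p+B_p$ | $-(m_\parallel+m_\perp)^{[c]}$ |

The chiral channel, denoted by $\sigma$, is the first row with $c=1$. The 2SC channel is the fifth row with $c=\bar3$. In addition to these 16 channels, there are eight flavor-singlet vector and axial currents. They have the bubbles of the third and fourth rows and

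$$\kappa=\gamma^c_i+2N_ft_cw_i\,(n^c_i\pm m^c_i).\tag{9}$$

These 24 channels exhaust the bilinears without derivatives.

We shall repeatedly use the following standard fact. A closed convex set is preserved by a flow if the vector field does not point outward on any of its faces.

## III. Phase structure

### A. Symmetry breaking patterns at zero and imaginary chemical potential

Let $\mu^2\le0$. We show that, for any $T$, $N$, $N_f$ and $g(k)$, and at all scales,

$$|n^c_i|\le m^c_i .\tag{10}$$

As a consequence, every channel $X$ of Table I satisfies

$$|\kappa_X|\le\kappa_\sigma,\qquad Z_X\le Z_\sigma,\qquad|\chi_X|\le\chi_\sigma .\tag{11}$$

For $\mu^2\le0$, $\alpha$ is imaginary and $\beta$ is real. The measure $\partial_s(f_k^2D_k^j)$ is non-negative and even in $\omega$. The Cauchy–Schwarz inequality therefore gives

$$|A_p^{(j)}|\le A_h^{(j)},\qquad|B_p^{(j)}|\le B_h^{(j)} .\tag{12}$$

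Define $\mathcal F_+=\mathcal S_h-\mathcal S_p$ and $\mathcal F_-=\mathcal T_h+\mathcal T_p$. By Eqs. (5) and (6), all their coefficients are non-negative combinations of $A_h\pm A_p$ and $B_h\pm B_p$. By Eq. (12), they are non-negative. Now Eq. (7) can be rearranged as

$$\begin{aligned}\partial_s(m\pm n)^c_i={}&\big[\mathcal F_+(m,m)\pm\mathcal F_+(n,n)+\mathcal F_-(m,m)\mp\mathcal F_-(n,n)\big]^c_i\\&+(m\pm n)^c_i\,\big[2\gamma^c_i\pm2N_ft_cw_i\,(m\pm n)^c_i\big].\end{aligned}\tag{13}$$

In the cone (10), the first line is non-negative. The same is true of the terms with one or two factors of $e$, since $m=n=e$ lies in the cone. The second line vanishes on the face $(m\pm n)^c_i=0$. Thus the cone is preserved, and it contains the initial condition.

Next, Eq. (12) gives $|b_X|\le b_\sigma$ in Table I. All spin and color coefficients in $u_X$ are bounded in modulus by those in $u_\sigma$. Together with Eq. (10), this yields the first inequality in Eq. (11). The other two follow by integrating Eq. (8).

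Hence no diquark susceptibility can diverge unless the chiral one diverges at least as strongly. Since $u_\sigma$ bounds all eight couplings up to a constant, no coupling in any basis can diverge while $u_\sigma$ stays finite.

At real $\mu$, we have $\alpha(-\omega)=\alpha(\omega)^*$ and $\beta(-\omega)=\beta(\omega)^*$, and the roles of $h$ and $p$ in Eq. (12) are interchanged. This is how the sign problem appears in the flow, and it is what allows diquarks to take over.

### B. Role of the axial anomaly

From here on, $N=3$ and $N_f=2$. Two further couplings are then allowed, which convert a flavor-singlet $LL$ pair into an $RR$ pair and vice versa. We normalize them like the eigenvalues $u_X$, and call them $h_1$ for spin 0 and color $\bar3$, and $h_2$ for spin 1 and color $6$.

The 't Hooft determinant used as initial condition in Ref. [6] has $h_1=h_2$. Its sign can be made positive by an axial rotation. We show that, for $\mu^2\le0$, the full ten-coupling flow preserves the cone

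$$|n^c_i|\le m^c_i,\qquad0\le h_1\le\sqrt6\,h_2 .\tag{14}$$

Moreover, Eq. (11) continues to hold, with $\sigma$ now denoting the $\sigma$–$\pi$ multiplet.

The two diquark eigenvalues split into $u_X\pm h_1$ and $u_X\pm h_2$, with the upper sign for even parity. Crossing splits the four $\psi_R^\dagger\psi_L$ eigenvalues into $u_X\pm\varphi_X$. Labeled by spin and color,

$$\varphi_{0,1}=\frac{h_1+6h_2}2,\quad\varphi_{0,8}=\frac{3h_2-h_1}4,\quad\varphi_{1,1}=\frac{2h_2-h_1}2,\quad\varphi_{1,8}=\frac{h_1+h_2}4 .\tag{15}$$

The $\sigma$–$\pi$ eigenvalue is $u_\sigma+\varphi_{0,1}$. In the cone (14), $\varphi_{0,1}$ bounds $h_1$, $h_2$ and all $|\varphi_X|$. It therefore suffices to prove that the cone is preserved.

Axial charge conservation makes the flow of $h_1$ and $h_2$ linear. The particle-particle ladder contributes $2\kappa_jh_j$ to $\dot h_j$, where $\kappa_1$ and $\kappa_2$ are the unsplit rates of the two diquark channels. The particle-hole ladder changes $\varphi_X$ at the rate $2\kappa_X\varphi_X$. Upon antisymmetrization, it contributes

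$$\frac4{d_j}\sum_Xd_X\kappa_X\varphi_X\frac{\partial\varphi_X}{\partial h_j},$$

with multiplicities $d_j=(3,18)$ and $d_X=(1,8,3,24)$. In terms of $E_c=(A_h+3B_h)(m^c_\parallel+3m^c_\perp)$ and $F_c=(A_h-B_h)(m^c_\parallel-m^c_\perp)$, we obtain

$$\begin{aligned}\dot h_1&=\big(2\kappa_1+E_1+3F_1+\tfrac13E_8+F_8\big)h_1+3(E_8-F_8)h_2,\\
\dot h_2&=\big(2\kappa_2+3E_1+F_1+\tfrac52E_8+\tfrac56F_8\big)h_2+\tfrac12(E_8-F_8)h_1 .\end{aligned}\tag{16}$$

As a check, the gluonic part in the vacuum has the eigenvalues $(100\pm4\sqrt{241})/3$ in units of $g^2A^{(1)}$. Subtracting the wave-function term $32/3$ and dividing by $-2$ gives the known one-loop anomalous dimensions $\frac23(-17\mp\sqrt{241})$ [16].

On the face $h_1=0$, we have $\dot h_1\ge0$ because

$$E_c-F_c=4\big[A_hm^c_\perp+B_h(m^c_\parallel+2m^c_\perp)\big]\ge0 .$$

On the face $h_1=\sqrt6\,h_2$, the off-diagonal terms cancel in the ratio:

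$$\begin{aligned}\partial_s\ln\frac{h_1}{h_2}={}&-8\big[A_pn^1_\perp+B_p(n^1_\parallel+2n^1_\perp)\big]-8\big[A_hm^1_\perp+B_h(m^1_\parallel+2m^1_\perp)\big]\\
&+A_p\big(2n^8_\parallel+\tfrac{10}3n^8_\perp\big)-A_h\big(2m^8_\parallel+\tfrac{20}3m^8_\perp\big)\\&+B_p\big(\tfrac{10}3n^8_\parallel+\tfrac{38}3n^8_\perp\big)-B_h\big(\tfrac{20}3m^8_\parallel+\tfrac{58}3m^8_\perp\big).\end{aligned}\tag{17}$$

By Eqs. (10) and (12), this is non-positive term by term. The same holds for the gluonic terms.

Finally, the new couplings feed back into Eq. (7). They add $b_X\varphi_X^2$ to $\dot u_X$ in the $\psi_R^\dagger\psi_L$ channels, and $b_Xh_j^2$ in the two diquark channels. Inverting Table I gives Table II.

**Table II.** Contributions to $\dot m^c_i$ and $\dot n^c_i$ in units of $h_2^2$, with $q=h_1/h_2$.

| $c,i$ | $\dot m$, coefficient of $A_h$ | $\dot n$, coefficient of $A_p$ | $\dot m$, coefficient of $B_h$ | $\dot n$, coefficient of $B_p$ |
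|---|---|---|---|---|
| $1,\parallel$ | $(q^2+6)/12$ | $-(q^2+6)/12$ | $1$ | $(2-q^2)/4$ |
| $1,\perp$ | $1/3$ | $(2-q^2)/12$ | $(q^2+14)/12$ | $-(3q^2+2)/12$ |
| $8,\parallel$ | $(q^2+15)/8$ | $(q^2-3)/4$ | $(9q+15)/4$ | $(3q^2+3)/4$ |
| $8,\perp$ | $(3q+5)/4$ | $(q^2+1)/4$ | $(q^2+12q+35)/8$ | $(3q^2-1)/4$ |

For $0\le q\le\sqrt6$, each $\dot n$ entry is bounded in modulus by the $\dot m$ entry to its left. The feedback thus points into the cone (10), which completes the proof.

In particular, $h_1$ and $h_2$ never change sign. The $\sigma$–$\pi$ multiplet is always favored over its axial partner. At $\mu=0$, the same is true of the parity-even 2SC diquark.

### C. The chiral instability near the vacuum

We now return to $h_1=h_2=0$ and include the flavor-singlet currents. Consider $T=\mu=0$ with $O(4)$-invariant regulators, and any $g(k)$ for which the flow diverges at some $k_{\rm cr}>0$. We show that the ratios of the couplings approach a unique limit, and that

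$$\chi_\sigma=(k-k_{\rm cr})^{1-2\eta_\sigma+o(1)},\qquad\eta_\sigma\approx0.958,\tag{18}$$

while the other 23 susceptibilities stay finite. That $\chi_\sigma$ alone diverges remains true in a neighborhood of $T=\mu=0$, including real $\mu$.

In the vacuum, all four weights with the same $j$ coincide, and $\parallel$ and $\perp$ components are equal. We set

$$M=m^8,\qquad y=\frac{n^8}M,\qquad v=\frac{m^1+n^1}{2M},\qquad a=\frac{m^1-n^1}{2M}.$$

By Eq. (10), $|y|\le1$ and $v,a\ge0$. With a prime for $d/d\theta$, where $d\theta=A^{(0)}M\,ds$, the purely fermionic terms give

$$\begin{aligned}(\ln M)'&=R\equiv20+32v+16a+\tfrac{20}3y,\\
v'&=24v^2+(4y-20)v+\tfrac43(1-y^2),\\
y'&=6y^2-(20+48v)y+4,\\
a'&=12v^2+\tfrac43(1+y^2)-(20+24v-4y)a-60a^2 .\end{aligned}\tag{19}$$

The triangle and box diagrams add the following to $\partial_s(M,Mv,Ma)$:

$$g^2A^{(1)}M\Big(\tfrac{116}3+24(v+a),\ \tfrac{32}3v+\tfrac83(1-y),\ \tfrac{32}3a+\tfrac83(1+y)\Big)+g^4A^{(2)}\Big(20,\ 0,\ \tfrac83\Big).\tag{20}$$

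The bounds $v,a\le\frac16$ are preserved. Indeed, Eq. (19) gives $v'\le-\frac54$ at $v=\frac16$, and $a'\le-\frac53$ at $a=\frac16$. On either face, the relevant component of the first vector in Eq. (20) is at most $\frac{64}9$, while its first component is at least $6\cdot\frac{64}9$. The second vector points inward as well.

At a divergence, therefore, $M\to\infty$ and $\theta\to\infty$. The gluonic terms are of relative order $1/M$ and drop out.

Since $y'>0$ for $y\le0$ and $y'<0$ for $\frac14\le y\le1$, the trajectory enters the rectangle $0\le v\le\frac16$, $0\le y\le\frac14$. There,

$$\partial_vv'\le-11,\qquad\partial_yy'\le-17,\qquad|\partial_yv'|\le\tfrac23,\qquad|\partial_vy'|\le12 .$$

The flow of $(v,y)$ is thus a contraction in the norm $|\delta v|+|\delta y|/8$ and converges to a unique fixed point. As $\partial_aa'\le-16$, the ratio $a$ converges too. Eliminating $v$ gives

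$$11y^4+160y^3-352y^2+80y-4=0,$$

and the fixed point in the rectangle is

$$y\approx0.1780,\qquad v\approx0.0737,\qquad a\approx0.0586,\qquad R\approx24.48 .\tag{21}$$

It follows that $M\propto1/(k-k_{\rm cr})$ and $Z_X=M^{\eta_X+o(1)}$, where $\eta_X=\kappa_X/(A^{(0)}MR)$ is evaluated at the fixed point. By Eq. (8), $\chi_X$ is finite if $\eta_X<\frac12$.

For the chiral channel, $\eta_\sigma=16(v+a+\frac43)/R\approx0.958$. The remaining positive exponents are:

- $0.190$ and $0.186$ for the flavor-singlet vector currents in the color octet and singlet;
- $0.087$ for the $LR$ antitriplet diquarks;
- $0.068$ for the 2SC channel;
- $0.041$ for the colorless flavor-adjoint currents.

This proves Eq. (18).

To leave the vacuum, we must also allow perturbations proportional to $(x_\parallel,x_\perp)=(3,-1)$. On these, $\mathcal S(\bar x,\cdot)=2A\bar x$ and $\mathcal T(\bar x,\cdot)=-2A\bar x$ for a Lorentz-invariant background $\bar x$. Linearizing Eq. (7) at the point (21), in the order $(m^1,m^8,n^1,n^8)$ and in units of $A^{(0)}M$, gives to one decimal

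$$\begin{pmatrix}1.7&-1.8&5.3&-1.4\\-8.0&2.9&-8.0&9.3\\6.4&0&2.7&0.2\\0&8.0&0&3.3\end{pmatrix}.$$

All absolute column sums are below $17<R$. The direction (21) is therefore linearly attractive among all eight couplings, and it has a small neighborhood that traps the flow even when the weights are slightly changed.

For $T$ and $|\mu|$ sufficiently small compared with $k_{\rm cr}$, continuity brings the trajectory into this neighborhood at large $M$. It then diverges near $k_{\rm cr}$, and the strict inequalities $\eta_\sigma>\frac12>\eta_X$ persist.

### D. Symmetry breaking pattern at large chemical potential

We now take real $\mu$, keep $h_1=h_2=0$ and use units with $\mu=1\le\Lambda$. We choose a Fermi-surface-adapted exponential regulator of the type introduced in Ref. [4]:

$$f_k^2=1-e^{-|\Delta|/k^2},\qquad D_k=\frac{1-e^{-P^2/k^2}}{P^2}.$$

With $s=-\ln k$, the gauge coupling is written as

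$$g^2=g_0^2J(\tau),\qquad\tau=\frac{g_0^2s}{2\pi^2}.$$

Here $J\ge0$ is bounded, non-decreasing and Lipschitz continuous, with $J(0)=1$. This covers a constant coupling as well as one-loop running frozen before its pole.

We show the following for sufficiently small $g_0$ and all $T\le g_0$. *If the flow diverges at some $k_{\rm cr}>0$, then $\chi_{\rm 2SC}$ diverges and the other 23 susceptibilities stay finite.*

**1. Weights.** The derivative in Eq. (4) acts either on $f_k^2$ (quark shell) or on $D_k$ (gluon shell). Define $\xi=(\vec p^{\,2}+\omega^2-1)/2$, so that $\Delta=2(\xi-i\omega)$. Further, let $r=|\xi-i\omega|$ and $\epsilon=k^2/2$.

The quark shell is concentrated at $r\lesssim T+\epsilon$, where $|\vec p\,|$, $\zeta$ and $D_k$ tend to one. Up to errors $o(b)$ for $k,T\to0$, its weights for every $j$ are

$$A_p=3B_p=\frac b2,\qquad A_h=-3B_h=\frac{\rho b}2,\tag{22}$$

$$b=\frac T{2\pi^2\epsilon}\sum_\omega\int d\xi\,\frac{e^{-r/\epsilon}}r,\qquad\rho b=\frac T{2\pi^2\epsilon}\sum_\omega\int d\xi\,\frac{e^{-r/\epsilon}}{r^3}(\omega^2-\xi^2).$$

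For $\epsilon\gg T$, we have $b\to1/(2\pi^2)$ and $\rho\to0$. For $\epsilon\ll T$, $b$ is exponentially small and $\rho\to1$. Near the phase boundary, the particle-hole diagrams are thus as large as the Cooper ladder.

Clearly $\rho\le1$. We also have $\rho\ge0$. The function $e^{-r/\epsilon}/r^3$ is completely monotone in $r^2$ and hence a positive superposition of Gaussians $e^{-\lambda r^2}$. For each Gaussian, the mean of $\xi^2$ is $1/(2\lambda)$. The mean of $\omega^2$ is at least as large, because Poisson resummation gives

$$\sqrt\lambda\sum_\omega e^{-\lambda\omega^2}\propto\prod_{l\ge1}(1-Q^{2l})(1-Q^{2l-1})^2,\qquad Q=e^{-1/(4\lambda T^2)},$$

and this product decreases with $\lambda$.

The gluon shell is concentrated at small $P$, where $\alpha\to-1$ and $\beta\to0$. Its $j=1$ weights are $O(k^2)$, and its $j=2$ weights are bounded. For $T\ll k\ll1$, the latter tend to $A_p=-A_h=1/(8\pi^2)$ and $B_p=B_h=0$. Both sets vanish exponentially for $k\ll T$.

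**2. The weakly coupled stage.** Above any fixed scale, the weights are $O(k^{2-2j})$ and the couplings are $O(g_0^4)$. Below it, we use the eight diquark eigenvalues $U_X=u_X/g_0^2$ as coordinates. As long as $\epsilon\gg T$, Eq. (7) converges for $g_0\to0$ to

$$\frac{dU_X}{d\tau}=\hat b_X(U_X+e_XJ)^2+c_XJ^2,\qquad U_X(0)=0 .\tag{23}$$

The convergence is uniform on compact intervals on which the solution of Eq. (23) exists. The coefficients are given in Table III. The last term is the gluon-shell box. In units of $g^4/(8\pi^2)$, it contributes $\dot m^1=\dot n^1=-(\frac{16}9,\frac89)$, $\dot m^8=-(\frac{10}3,\frac{14}3)$ and $\dot n^8=(-\frac{10}3,\frac43)$.

**Table III.** Coefficients of Eq. (23), labeled by chirality, spin and color.

| | $LL,0,\bar3$ | $LL,0,6$ | $LL,1,\bar3$ | $LL,1,6$ | $LR,0,\bar3$ | $LR,0,6$ | $LR,1,\bar3$ | $LR,1,6$ |
|---|---|---|---|---|---|---|---|---|
| $\hat b_X$ | $1$ | $1$ | $1/3$ | $1/3$ | $0$ | $0$ | $2/3$ | $2/3$ |
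| $e_X$ | $8/3$ | $-4/3$ | $0$ | $0$ | $-4/3$ | $2/3$ | $4/3$ | $-2/3$ |
| $c_X$ | $11/9$ | $19/18$ | $-5/9$ | $11/18$ | $14/9$ | $-10/9$ | $-2/3$ | $4/3$ |

The functions $W_X=\hat b_X(U_X+e_XJ)$ are bounded below and obey

$$\frac{dW_X}{d\tau}=W_X^2+\hat b_Xe_X\frac{dJ}{d\tau}+\hat b_Xc_XJ^2 .\tag{24}$$

The 2SC solution $W$ diverges at a finite $\tau_c$, with $W\le1/(\tau_c-\tau)$ and $(\tau_c-\tau)W\to1$.

In every other channel, $\hat b_Xe_X$ and $\hat b_Xc_X$ are at most $\frac{19}{22}$ of their 2SC values. Hence $\frac{19}{22}W$ is a supersolution, and $W_X\le\frac{19}{22}W$. Inserting this bound for one factor of $W_X$ in Eq. (24) gives $W_X=O\big((\tau_c-\tau)^{-19/22}\big)$. The channels with $\hat b_X=0$ stay bounded. Therefore

$$U_X/U_{\rm 2SC}\to0\quad\text{as }\tau\to\tau_c,\qquad X\ne{\rm 2SC}.\tag{25}$$

**3. An invariant cone for the strongly coupled stage.** Consider the purely fermionic flow with the weights (22) and any $\rho(s)\in[0,1]$. Denote the eigenvalues of the first four channels of Table III by $u_0$, $-xu_0$, $-yu_0$ and $-zu_0$. A prime now means $d/d\theta$ with $d\theta=bu_0\,ds$. For $m=0$, Eq. (7) gives

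$$(\ln u_0)'=R_0,\qquad x'=H_1-xR_0,\qquad y'=H_2-yR_0,\qquad z'=H_3-zR_0,$$

$$\begin{aligned}R_0&=1+\rho\,(z-z^2+3xy+3xz+6yz),\\
H_1&=-x^2+\tfrac\rho2\,(y+z-5xy-3xz-2yz-5y^2-3z^2),\\
H_2&=-\tfrac13y^2+\tfrac\rho6\,(2x+4z-5x^2-20xy-4xz-14yz-7z^2),\\
H_3&=-\tfrac13z^2+\tfrac\rho{12}\,(1+6x+12y-4z-9x^2-12xy-21y^2-36xz-42yz+21z^2).\end{aligned}\tag{26}$$

Let $\tilde u=(1+z)u_0$. For small fixed $\delta>0$, we claim that the flow points strictly into the cone

$$-\delta\le x,y\le\tfrac1{12},\qquad-\tfrac\delta2\le z\le\tfrac18,\qquad|m^c_i|\le\delta\,\tilde u .\tag{27}$$

The couplings $m$ change Eq. (26) only by $O(\delta^2)$. Since Eq. (26) is affine in $\rho$, it suffices to check $\rho=0$ and $\rho=1$. For $\rho=0$, the ratios $x,y,z$ simply decay. For $\rho=1$, we use $R_0\ge1+z-z^2-O(\delta)$ and find:

| Face | Bound |
|---|---|
| $x=\frac1{12}$ | $x'\le\frac12(y-5y^2)+\frac12(z-3z^2)-\frac1{12}+O(\delta)\le-\frac1{60}+O(\delta)$ |
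| $y=\frac1{12}$ | $y'\le\frac16\big(\frac x3+\frac{17z}6\big)-\frac1{12}+O(\delta)<0$ |
| $z=\frac18$ | $z'\le\frac{97}{768}-\frac{71}{512}+O(\delta)<0$ |
| $x=-\delta$ | $x'\ge\delta/4-O(\delta^2)$ |
| $y=-\delta$ | $y'\ge\delta/3-O(\delta^2)$ |
| $z=-\delta/2$ | $z'\ge\frac1{12}-O(\delta)$ |

The remaining faces require the rates $\kappa_X$. The estimates in this paragraph hold up to $O(\delta)$. In the current channels, $2\kappa_X/(bu_0)$ equals $\rho$ times the entries below, with spin 0 in the first row and spin 1 in the second:

$$\begin{array}{llll}-1-2x-3y+6z,&\tfrac12(1-x+3y+3z),&1-6x-9y-6z,&\tfrac12(-1-3x+9y-3z),\\[2pt]
\tfrac13(1+2x-y+2z),&\tfrac16(-1+x+y+z),&\tfrac13(-1+6x-3y-2z),&\tfrac16(1+3x+3y-z).\end{array}$$

The first two columns are the flavor adjoints and the last two the flavor singlets, each for $c=1,8$. No entry exceeds one in the cone. All other rates, except $\kappa_{\rm 2SC}=bu_0$, are non-positive.

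On the other hand, $(\ln\tilde u)'=(R_0+H_3)/(1+z)$. This is at least $\frac78$ for $\rho=0$. For $\rho=1$, the terms of $H_3$ containing $x$ or $y$ add up to a non-negative number. It is then at least $(\frac{13}{12}+\frac23z)/(1+z)\ge\frac{28}{27}$. Bounding $R_0$ and $H_3$ from above term by term as well, we obtain

$$\frac{2\kappa_X}{bu_0}+\frac1{27}-O(\delta)\ \le\ (\ln\tilde u)'\ \le\ \frac32+O(\delta),\qquad X\ne{\rm 2SC}.\tag{28}$$

By Eqs. (7) and (9), each $m^c_i$ grows to linear order at twice a flavor-singlet rate. Eq. (28) then shows that $|m^c_i|/\tilde u$ decreases on the last faces of (27). This proves the claim. All inequalities are strict, so they survive sufficiently small relative changes of the vector field.

If the flow diverges inside the cone, $\tilde u$ lies between two constant multiples of $1/(k-k_{\rm cr})$. By Eq. (28), $Z_X^2=O(\tilde u^{1-\nu})$ with some $\nu>0$ for every $X\ne{\rm 2SC}$. In contrast, $Z^2_{\rm 2SC}$ grows at least like $\tilde u^{5/4}$. Thus only $\chi_{\rm 2SC}$ diverges.

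**4. Joining the two stages.** Fix a large $K$. By Eq. (25), there is a $\tau_1<\tau_c$ at which the solution of Eq. (23) lies in the interior of the cone (27), with $U_{\rm 2SC}>2K$. Let $s_1$ be the corresponding value of $s$, and let $s_T=\frac12\ln(1/T)$ mark the scale at which $\epsilon\sim T$.

Suppose first that $s_T\le s_1+1/g_0$. Then the couplings are $O(g_0^2)$ up to $s_T$. Beyond $s_T$, we have $\int b\,ds=O(1)$, and the gluon shell acts only until $s\approx2s_T=O(g_0^{-2})$. The couplings remain $O(g_0^2)$, and there is no divergence.

Otherwise, Eq. (23) applies up to $s_1$, and the flow enters the cone. For $s>s_1$, the gluon-shell terms have the form $LV+I$, with $\int\|L\|\,ds=o(1)$ and $I=O(g_0^4)$. We remove them by writing $V=\Phi\tilde V+V_g$, where

$$\dot\Phi=L\Phi,\qquad\dot V_g=LV_g+I,\qquad\Phi(s_1)=1,\quad V_g(s_1)=0 .$$

On intervals of length $O(g_0^{-2})$, we have $\Phi=1+o(1)$ and $V_g=O(g_0^2)$, uniformly in $K$. Then $\tilde V$ obeys the flow of step 3 up to relative errors $O(1/K)+o(1)$. It stays in the cone, and $\tilde u$ increases.

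If $\epsilon\gg T$ continues to hold, Eq. (28) forces a divergence within $\Delta\tau=O(1/K)$. If it does not, then $s_T=O(g_0^{-2})$. In that case $I$ switches off near $2s_T$, and the bound on $V_g$ holds for all $s$. Either way, any divergence takes place inside the cone. The gluonic terms in $\kappa_X$ are bounded for $k\ge k_{\rm cr}>0$ and do not affect the exponents. This completes the proof.

No $U_{\rm A}(1)$ breaking was used. The unstable channel contains the parity-even and the parity-odd diquark, and the anomaly is needed only to lift their degeneracy. This qualifies the conclusion of Ref. [6] on the importance of the anomaly for pairing, and agrees with the Fermi-surface analysis of Ref. [15].

### E. Asymptotic phase boundary

Let $T_{\rm cr}$ be the supremum of the temperatures $T\le g_0\mu$ at which the flow diverges. In step 4, $K$ can be taken arbitrarily large and $\tau_1$ arbitrarily close to $\tau_c$. The flow therefore stays finite if $g_0^2s_T/(2\pi^2)$ lies a fixed amount below $\tau_c$, and diverges if it lies a fixed amount above. Hence

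$$\lim_{g_0\to0}g_0^2\ln\frac\mu{T_{\rm cr}}=4\pi^2\tau_c .\tag{29}$$

For a constant coupling, $dW/d\tau=W^2+\frac{11}9$ with $W(0)=\frac83$, and we find

$$\lim_{g_0\to0}g_0^2\ln\frac\mu{T_{\rm cr}}=\frac{12\pi^2}{\sqrt{11}}\arctan\frac{\sqrt{11}}8\approx14.03 .\tag{30}$$

This number is a property of the truncation and the regulator. In weakly coupled QCD itself, almost collinear magnetic gluon exchange gives $\ln(\mu/T_{\rm cr})\simeq3\pi^2/(\sqrt2\,g)$ [17]. The pointlike flow thus selects the correct channel but parametrically underestimates $T_{\rm cr}$ at asymptotic densities.

## IV. Conclusions

In this work, we have derived the dominance pattern of the gluon-induced Fierz-complete four-quark flow in terms of susceptibilities.

At zero and imaginary chemical potential, the chiral susceptibility bounds all diquark and non-singlet meson susceptibilities, whatever the temperature and the running coupling. For two flavors and three colors, this includes the 't Hooft initial conditions of Ref. [6].

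For the $U_{\rm A}(1)$-symmetric flow, exactly one of the 24 susceptibilities diverges in each of two regimes. It is the chiral one near the vacuum, and the 2SC one at large chemical potential and weak coupling. There, the identification of the instability no longer rests on comparing couplings in a chosen basis.

These are statements about the pointlike flow and not about full QCD. They do not detect first-order transitions. We have not located the change between the two patterns at intermediate $\mu/T$, nor computed the curvature of the phase boundary. Outside the two regimes just mentioned, our bounds do not cover the flavor-singlet currents. It would be interesting to learn whether the cone (14) has a counterpart in momentum-dependent or dynamically hadronized flows [8–10].

## References

[1] C. Wetterich, Phys. Lett. B **301**, 90 (1993).

[2] H. Gies, J. Jaeckel and C. Wetterich, Phys. Rev. D **69**, 105008 (2004); H. Gies and J. Jaeckel, Eur. Phys. J. C **46**, 433 (2006).

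[3] M. Mitter, J. M. Pawlowski and N. Strodthoff, Phys. Rev. D **91**, 054035 (2015).

[4] J. Braun, M. Leonhardt and M. Pospiech, arXiv:1705.00074.

[5] J. Braun, M. Leonhardt and M. Pospiech, arXiv:1801.08338.

[6] J. Braun, M. Leonhardt and M. Pospiech, arXiv:1909.06298.

[7] C. S. Fischer and J. M. Pawlowski, arXiv:2603.11135.

[8] W.-j. Fu, C. Huang, J. M. Pawlowski and Y.-y. Tan, arXiv:2209.13120 and arXiv:2401.07638.

[9] H. Gholami, U. Mire, F. Rennecke, B.-J. Schaefer and S. Yin, arXiv:2606.23772.

[10] Z.-n. Wang, L.-j. Zhou, C. Huang, R. Wen, S. Yin and W.-j. Fu, arXiv:2607.07354.

[11] V. Cvetkovic, R. E. Throckmorton and O. Vafek, Phys. Rev. B **86**, 075467 (2012); A. V. Chubukov, M. Khodas and R. M. Fernandes, Phys. Rev. X **6**, 041045 (2016).

[12] D. Weingarten, Phys. Rev. Lett. **51**, 1830 (1983); C. Vafa and E. Witten, Nucl. Phys. B **234**, 173 (1984).

[13] M. Alford, A. Kapustin and F. Wilczek, Phys. Rev. D **59**, 054502 (1999).

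[14] R. S. Hamilton, J. Diff. Geom. **24**, 153 (1986).

[15] N. Evans, S. D. H. Hsu and M. Schwetz, Nucl. Phys. B **551**, 275 (1999) and Phys. Lett. B **449**, 281 (1999); T. Schäfer and F. Wilczek, Phys. Lett. B **450**, 325 (1999).

[16] A. J. Buras, M. Misiak and J. Urban, Nucl. Phys. B **586**, 397 (2000).

[17] D. T. Son, Phys. Rev. D **59**, 094019 (1999).
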